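\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\counterwithin{equation}{section}

\title{Optimal partitions into block-monotone subsequences\\ and an extension to partial orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suk and Zeng proved that, apart from at most $(k-1)^2$ entries, every finite sequence of distinct real numbers splits into $O(k^2\log k)$ block-monotone subsequences of depth at least $k$. They asked for the right order of magnitude. We show that it is $\Theta(k)$. In graph terms, every permutation graph can be partitioned into $O(k)$ sets $S$, each inducing maximum degree at most $|S|/k$ in the graph or in its complement. For the comparability graph of an arbitrary partial order, we prove that $O(k\log^5k)$ such sets suffice and that $\Omega(k\log k/\log\log k)$ may be needed. We also determine the number of pages required for biarc diagrams with few crossings, and we find a block-monotone subsequence of asymptotically optimal size in $O(n\log^2n)$ time, which answers the other question of Suk and Zeng.
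\end{abstract}

\section{Introduction}

The Erd\H os--Szekeres theorem \cite{ES} finds a monotone subsequence of length at least $\sqrt n$ among any $n$ distinct real numbers. Used repeatedly, it splits the whole sequence into $O(\sqrt n)$ monotone subsequences. This paper determines what happens when single entries are replaced by large blocks.

A sequence is \emph{block-increasing} with \emph{depth} $k$ and \emph{block-size} $s$ if it consists of $k$ consecutive blocks of $s$ entries, and each entry is smaller than all entries of later blocks. \emph{Block-decreasing} sequences are defined symmetrically, and both kinds are called \emph{block-monotone}. Suk and Zeng \cite{SZ} showed that any $n>(k-1)^2$ distinct reals contain a block-monotone subsequence of depth $k$ and block-size $\Omega(n/k^2)$. Following the work of P\'or and Valtr \cite{PV} on convex position, they also studied the least number $f(k)$ such that every finite sequence, with at most $(k-1)^2$ entries deleted, splits into at most $f(k)$ block-monotone subsequences of depth at least $k$. They proved $k\leq f(k)\leq O(k^2\log k)$ and asked for the order of $f(k)$. We show that the lower bound is correct.

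\begin{theorem}\label{main}
Let $k$ be a positive integer. After at most $(k-1)^2$ entries are deleted, any finite sequence of distinct real numbers splits into $O(k)$ block-monotone subsequences of depth $k$. Hence $f(k)=\Theta(k)$.
\end{theorem}

\noindent For $n\geq 2k^2$, the largest part has block-size $\Omega(n/k^2)$. So the whole sequence can be tiled with no more parts, up to a constant factor, than the positive fraction theorem suggests.

We prove Theorem~\ref{main} in the language of graphs. A vertex set $S$ is \emph{$\epsilon$-restricted} if it induces maximum degree at most $\epsilon|S|$ in the graph or in its complement. R\"odl \cite{Ro} showed that graphs with a forbidden induced subgraph $H$ have $\epsilon$-restricted sets of linear size. Chudnovsky, Scott, Seymour, and Spirkl \cite{CSSS} partitioned such graphs into a bounded number of $\epsilon$-restricted sets. The bound given by this method is a tower whose height depends on $H$, see \cite{Ng}. Gir\~ao and Insley \cite{GI} obtained a polynomial bound when $H$ is complete. Fox, Nguyen, Scott, and Seymour \cite{FNSS} obtained $480\epsilon^{-4}$ for cographs, and remarked that a partition theorem strong enough to yield their restricted set of size $\epsilon n$ had eluded them. Every cograph is a permutation graph, so the next result gives such a theorem up to a constant factor.

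\begin{theorem}\label{perm}
For every positive integer $k$, every permutation graph can be partitioned into $O(k)$ sets that are $1/k$-restricted.
\end{theorem}

The Erd\H os--Szekeres theorem is the two-dimensional case of Dilworth's theorem, so one may ask whether Theorem~\ref{perm} holds for all partial orders. It does up to logarithmic factors, and a nearly logarithmic loss is unavoidable.

\begin{theorem}\label{poset}
\begin{enumerate}
\item[(i)] For every integer $k\geq2$, every comparability graph can be partitioned into $O(k\log^5k)$ sets that are $1/k$-restricted.
\item[(ii)] For infinitely many $k$, there is a comparability graph in which every $1/k$-restricted set contains an $O\big(\frac{\log\log k}{k\log k}\big)$ fraction of the vertices. In particular, $\Omega(k\log k/\log\log k)$ parts may be needed in (i).
\end{enumerate}
\end{theorem}

\noindent Buci\'c, Fox, and Pham \cite{BFP} found a single $1/k$-restricted set of size $\Omega(n/(k\log^2k))$ in every $n$-vertex perfect graph, and we use their result in the proof of (i). Part (ii) shows that their logarithmic factor cannot be removed. A related positive fraction version of Dilworth's theorem is due to Fox and Pham \cite{FP}.

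We add two results on graph drawing and algorithms.

\medskip

\noindent\textbf{Monotone biarc diagrams.} Place the vertices of a graph on a horizontal line, the \emph{spine}. In a \emph{monotone biarc diagram}, each edge is an $x$-monotone curve made of one or two semicircles centered on the spine. Building on work of Bar-Yehuda and Fogel \cite{BF}, Suk and Zeng \cite{SZ} split the edge set $E$ of any ordered graph into $O(\epsilon^{-2}\log(\epsilon^{-1})\log|E|)$ diagrams with few crossings. We remove the dependence on $|E|$ and obtain the optimal dependence on $\epsilon$.

\begin{theorem}\label{biarc}
Let $0<\epsilon<1$. The edges of any graph with ordered vertex set can be split into $O(\epsilon^{-1})$ sets $E_i$, such that each $E_i$ has a monotone biarc diagram that respects the vertex order and has at most $\epsilon|E_i|^2$ crossing pairs of edges. The bound is tight for large complete graphs.
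\end{theorem}

\noindent\textbf{Computing block-monotone subsequences.} The algorithm in \cite{SZ} takes $O(n^2\log n)$ time, and Suk and Zeng asked whether almost linear time is possible for all $k$. It is.

\begin{theorem}\label{algo}
Given $k$ and a sequence of $n>(k-1)^2$ distinct real numbers, a block-monotone subsequence of depth $k$ and block-size $\Omega(n/k^2)$ can be found in $O(n\log^2n)$ time.
\end{theorem}

Section~\ref{sec:structure} contains a structure theorem for partial orders that underlies both partition results. We prove Theorems~\ref{main} and~\ref{perm} in Section~\ref{sec:sequences}, Theorem~\ref{poset} in Section~\ref{sec:posets}, and Theorems~\ref{biarc} and~\ref{algo} in Section~\ref{sec:applications}. Section~\ref{sec:remarks} collects open problems. All implied constants are absolute.

\section{A structure theorem for partial orders}\label{sec:structure}

Let $(P,<)$ be a finite partially ordered set. We write $A<B$ if $a<b$ for all $a\in A$ and $b\in B$, and we identify an element with its singleton. A set $S$ is \emph{$d$-sparse} if each of its elements is comparable with at most $d$ others in $S$. It is \emph{$d$-dense} if each is incomparable with at most $d$ others in $S$. With $k$ fixed, we call $S$ \emph{good} if it is $(|S|/k)$-sparse or $(|S|/k)$-dense, that is, if it is $1/k$-restricted in the comparability graph.

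\begin{definition}
Let $D,t,\ell$ be positive integers.
\begin{enumerate}
\item A \emph{$D$-chain of depth $t$} is a union of blocks $B_1<\dots<B_t$, each of size $D$.
\item A \emph{$D$-strip} is a set $S$ such that fewer than $D$ elements of $S$ lie strictly between any two elements of $S$.
\item An \emph{$(\ell,D)$-grid} is a union of $\ell$ disjoint $D$-chains of depth $\ell$ that can be covered by $2\ell$ $D$-strips.
\end{enumerate}
\end{definition}

\noindent Subsets of $D$-strips are $D$-strips, and a $D$-chain of depth at least $k$ is good. The following theorem is a rough blockwise counterpart of the results of Greene \cite{Gr} and Frank \cite{Fr} on unions of chains and antichains.

\begin{theorem}\label{structure}
If $P$ contains no $(\ell,D)$-grid, then $P$ can be partitioned into at most $3\ell$ $D$-strips and a set $R$ that contains no $D$-strip of size $\ell D$.
\end{theorem}

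We will choose $D$ as large as possible such that a grid exists. Theorem~\ref{structure}, at a slightly larger scale, then accounts for most of $P$, and the grid supplies the elements with which the rest is completed to good sets. The proof uses Mirsky's labelling \cite{Mi}, adapted to blocks as in \cite{SZ,FP}.

\begin{lemma}\label{mirsky}
A set containing no $D$-chain of depth $t$ is a union of $t$ $D$-strips.
\end{lemma}

\begin{proof}
Label each element $p$ by the largest depth of a $D$-chain in the set that lies below $p$, or by $0$ if there is none. The labels lie in $\{0,\dots,t-1\}$. If $p<B<q$ and $|B|=D$, then $q$ has a larger label than $p$. So each label class is a $D$-strip.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
Let $A\subset P$ be a largest union of $2\ell$ $D$-strips. Delete from $A$ a maximal family of disjoint $D$-chains of depth $\ell$. There is no grid, so the family has fewer than $\ell$ members. The remaining set $A'$ satisfies $|A'|>|A|-\ell^2D$, and it is a union of $\ell$ $D$-strips by Lemma~\ref{mirsky}.

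If $P\setminus A$ contained $\ell$ disjoint $D$-strips of size $\ell D$, adding them to $A'$ would contradict the choice of $A$. So a maximal disjoint family of such strips in $P\setminus A$ has fewer than $\ell$ members. Let $R$ be the rest of $P\setminus A$.
\end{proof}

We record two simple facts.

\begin{fact}\label{markov}
If $W$ has at most $d|W|$ comparable pairs, then deleting at most $8kd$ elements of $W$ leaves a good set.
\end{fact}

\noindent If $|W|\leq 8kd$, delete everything. Otherwise delete the elements comparable with more than $|W|/(2k)$ others. There are at most $4kd\leq|W|/2$ of them.

\begin{fact}\label{meet}
A $d$-dense set meets a $D$-strip in at most $2D+2d$ elements.
\end{fact}

\noindent Take a minimal element $p$ and a maximal element $q$ of the intersection. Any other element of the intersection is incomparable with $p$ or $q$, or lies between them.

\section{Partitioning sequences}\label{sec:sequences}

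We view a sequence $(a_i)$ as the planar set of points $(i,a_i)$, so no two points share a coordinate. Write $p<q$ if both coordinates of $p$ are smaller than those of $q$. Comparable pairs are called \emph{rising}, and incomparable pairs \emph{falling}. Theorem~\ref{perm} says that every such point set can be partitioned into $O(k)$ good sets.

Reflection in a horizontal line exchanges rising and falling pairs and preserves goodness, so each statement below has a mirror image. We call the chains and strips of $<$ \emph{rising chains} and \emph{falling strips}. Their mirror images are \emph{falling chains} and \emph{rising strips}. A falling $D$-chain has rising pairs only inside its blocks, so it is $D$-sparse and is a falling $D$-strip.

The next observation also appears in the proof of \cite[Lemma 2.1]{PRT}.

\begin{fact}\label{gap}
List a $d$-sparse point set from left to right. Two distinct points whose positions differ by at least $2d$ form a falling pair.
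\end{fact}

\noindent Indeed, if $p<q$, then each point listed between them is comparable with $p$ or $q$, so there are at most $2d-2$ such points.

The proof of Theorem~\ref{perm} rests on two lemmas.

\begin{lemma}\label{planarstrip}
Let $S$ be a falling $D$-strip.
\begin{enumerate}
\item[(i)] $S$ can be partitioned into two good sets and a set of at most $16kD$ points.
\item[(ii)] If $|S|\geq36tD$, then $S$ contains a falling $D$-chain of depth $t$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{halving}
For every positive integer $D$, any point set $Y$ can be partitioned into $O(|Y|/(kD))$ good sets and at most $48k$ sets that are $96D$-sparse.
\end{lemma}

\noindent Lemma~\ref{halving} is the main step. It leaves no remainder, and all its exceptional sets run in one prescribed direction. We first derive the theorems.

\begin{proof}[Proof of Theorem~\ref{perm}]
Let $P$ be the point set and put $\ell=300000k$. Let $D$ be the largest integer for which $P$ contains an $(\ell,D)$-grid $G$. If there is no grid, put $D=0$.

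When $D\geq1$, we begin by reserving some chains of $G$. Draw two vertical lines that split $G$ into three equal parts, and two such horizontal lines, all avoiding $P$. They cut the plane into nine regions. For each region $Z$, at least $|G|/3$ points of $G$ lie outside both the row and the column of $Z$. Hence a set $G_Z$ of at least $|G|/12$ points of $G$ lies in a single diagonal direction from $Z$. Either all pairs in $G_Z\times Z$ are falling or all are rising, and we call $Z$ falling or rising accordingly.

For each falling region $Z$, reserve $48k$ falling $D$-chains of depth $96k$ in $G_Z$. For each rising region, do the same with rising chains. All these chains can be chosen disjoint, one at a time. Indeed, they use $9\cdot48\cdot96k^2D\leq|G|/24$ points in total, so at least $|G|/24=\ell^2D/24$ points of $G_Z$ are available at each step. The grid is covered by $2\ell$ falling $D$-strips, and also by $\ell$ rising ones. So the available points contain a strip of the required kind with at least $\ell D/48\geq36\cdot96kD$ points, and Lemma~\ref{planarstrip}(ii) gives the next chain.

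Now let $D\geq0$. The unreserved points contain no $(\ell,D+1)$-grid. By Theorem~\ref{structure}, they split into at most $3\ell$ falling $(D+1)$-strips and a set $R$ that contains no falling $(D+1)$-chain of depth $\ell$. By the mirror image of Lemma~\ref{mirsky}, $R$ is a union of $\ell$ rising $(D+1)$-strips. Applying Lemma~\ref{planarstrip}(i) to all these strips, we obtain at most $8\ell$ good sets and a remaining set $Y$ of size $O(k^2(D+1))$.

If $D=0$, the Erd\H os--Szekeres theorem splits $Y$ into $O(k)$ monotone sets, which are good. Suppose $D\geq1$. For each falling region $Z$, Lemma~\ref{halving} splits $Y\cap Z$ into $O(k)$ good sets and at most $48k$ sets that are $96D$-sparse. Add to each of the latter a different chain reserved for $Z$. This creates no new rising pairs, so the union is $96D$-sparse. It has at least $96kD$ points, so it is good. Rising regions are treated symmetrically, and unused reserved chains are good by themselves. We have used $O(k)$ sets in all.
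\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{perm} with $4k$ in place of $k$. Each part $S$ is $d$-sparse or $d$-dense for $d=\lfloor|S|/(4k)\rfloor$. Put $s=\lfloor|S|/(2k)\rfloor\geq2d$. If $s\geq1$, cut the first $2ks$ points of $S$, from left to right, into $2k$ intervals of size $s$. By Fact~\ref{gap} and its mirror image, the odd-numbered intervals form a block-monotone subsequence of depth $k$, and so do the even-numbered ones. In every case fewer than $2k$ points of $S$ are left over.

In total $O(k^2)$ points are left over. While more than $(k-1)^2$ remain, use the Erd\H os--Szekeres theorem to remove a monotone subsequence of length $k$. This happens $O(k)$ times.
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{planarstrip}]
We show that $S$ splits into two sets $S_1,S_2$ such that $S_j$ has at most $D|S_j|$ rising pairs. Consider a component of the comparability graph of $S$. Let $T_i$ be the set of its points at distance $i$ from its leftmost point, and put $N_i=T_0\cup\dots\cup T_i$. We claim that the rest of the component lies to the right of $N_i$ for even $i$, and lower than $N_i$ for odd $i$.

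This holds for $i=0$. Suppose it holds for an even $i$, and let $z$ be the lowest point of $N_i$. Then $T_{i+1}$ consists of the points of the component outside $N_i$ that are higher than $z$. So $z<T_{i+1}$, and the claim holds for $i+1$. For odd $i$, the same argument with the rightmost point $z$ of $N_i$ gives $T_{i+1}<z$ and the claim for $i+1$.

If $z<T_{i+1}$, each $q\in T_{i+1}$ is greater than fewer than $D$ points of $T_{i+1}$, because these lie between $z$ and $q$. The other case is symmetric. So each layer $T_i$ has at most $D|T_i|$ rising pairs. There are no rising pairs between distinct layers of the same parity, or between components. We can therefore take $S_1$ and $S_2$ to be the unions of all odd layers and of all even layers.

Part (i) now follows from Fact~\ref{markov}. For (ii), assume $|S_1|\geq18tD$. At least half of the points of $S_1$ lie in at most $4D$ of its rising pairs. List these points from left to right and take the first $D$ out of every $9D$. By Fact~\ref{gap}, this gives a falling $D$-chain of depth at least $t$.
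\end{proof}

\begin{proof}[Proof of Lemma~\ref{halving}]
Put $d=96D$. A \emph{layering with $L$ levels} of a point set is a map $h$ into $\{0,\dots,L-1\}$ such that $h(p)\leq h(q)$ whenever $p<q$, and every level $h^{-1}(i)$ is $d$-sparse. Cutting $Y$ into vertical slabs of at most $d$ points gives a layering with $L_0=\lceil|Y|/d\rceil$ levels. We prove the following.

\medskip
\noindent\emph{Claim.} Suppose a subset of $Y$ has a layering $h$ with $L$ levels, where $48k\leq L\leq L_0$. Then we can remove $O(L_0/L)$ good sets from it so that the rest has a layering with $\lfloor L/2\rfloor$ levels.
\medskip

Apply the claim until fewer than $48k$ levels remain. If it is applied at all, the numbers of sets removed are bounded by a geometric series with sum $O(L_0/k)=O(|Y|/(kD))$. So the claim implies the lemma. To prove it, put $t=\lceil L/24\rceil$, so that $2k\leq t\leq L/12$.

\medskip
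\noindent\emph{Step 1: cells.} Put $b(p)=\lfloor h(p)/24\rfloor\in\{0,\dots,t-1\}$. The points with a given value of $b$ form a \emph{band}. Cut each level, from left to right, into \emph{segments} of $d$ points, the last possibly smaller. There are at most $|Y|/d+L\leq2L_0$ segments. Cut each segment by vertical lines into $96$ columns, and by horizontal lines into $96$ rows, each with at most $D$ points. A \emph{cell} is a nonempty intersection of a row and a column of one segment. There are $O(L_0)$ cells. Let $c(p)$ be the cell containing $p$.

Say that a line \emph{meets} a set if it intersects the set's bounding box. A vertical line meets at most one segment of a given level. By Fact~\ref{gap}, a horizontal line meets at most three. Within a segment, the cells met by such a line lie in one column or one row. A band consists of at most $24$ levels, so for any point $z$ of the plane and any band,
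\begin{equation}\label{eq:cross}
\parbox{0.8\textwidth}{the two axis-parallel lines through $z$ meet $O(1)$ cells of the band, and these cells contain at most $24\cdot4\cdot D=d$ points in total.}
\end{equation}

\noindent\emph{Step 2: removing good sets.} A \emph{piece} is a nonempty set of the form $\{p\in u:p<v\}$ or $\{p\in u:p>v\}$, where $u$ and $v$ are cells of the same band. If the first set is neither empty nor equal to $u$, then $u$ is met by an axis-parallel line through the lower left corner of the bounding box of $v$. The same holds for the second set and the upper right corner. By \eqref{eq:cross}, each $v$ gives rise to $O(1)$ pieces that are not whole cells. Hence there are $O(L_0)$ distinct pieces. Cells and pieces stay fixed as we remove points.

Suppose there are $t$ pieces whose surviving parts $C_1,\dots,C_t$ are nonempty and satisfy $C_1<\dots<C_t$. Let $s$ be the $k$-th largest of their sizes, and remove $\min\{s,|C_i|\}$ points from each $C_i$. The removed set is $s$-dense and has at least $ks$ points, so it is good. At least $t-k+1\geq t/2$ pieces lose their last point. We repeat this as long as possible, which is $O(L_0/t)=O(L_0/L)$ times.

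\medskip
\noindent\emph{Step 3: the new layering.} From now on $p$ and $q$ denote surviving points. Let $g(p)$ be the largest $m\geq0$ for which there are $m$ pieces with nonempty surviving parts $C_1<\dots<C_m<p$. Then $0\leq g\leq t-1$, and $g$ is nondecreasing with respect to $<$. Moreover, $g(p)<g(q)$ whenever a nonempty surviving part of a piece lies between $p$ and $q$.

Divide the surviving points into \emph{classes} according to the pair $(b,g)$. For $p,q$ in the same class, write $p\prec q$ if $p<c(q)$, and write $p\prec'q$ if $c(p)<q$. We cannot have $p_1\prec p_2\prec p_3$. Otherwise the piece $\{z\in c(p_2):z<c(p_3)\}$ would contain $p_2$ and lie between $p_1$ and $p_3$, giving $g(p_1)<g(p_3)$. Likewise, $p_1\prec'p_2\prec'p_3$ is excluded by the piece $\{z\in c(p_2):z>c(p_1)\}$.

Set $\alpha(p)=0$ if $p\prec q$ for some $q$, and $\alpha(p)=1$ otherwise. Set $\beta(q)=1$ if $p\prec'q$ for some $p$, and $\beta(q)=0$ otherwise. Both functions are nondecreasing within a class, since there $p<p'\prec q$ implies $p\prec q$, and $p\prec'q<q'$ implies $p\prec'q'$. By the previous paragraph, $p\prec q$ implies $\alpha(p)<\alpha(q)$, and $p\prec'q$ implies $\beta(p)<\beta(q)$. Define
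\[h'=3(b+g)+\alpha+\beta.\]
Its values lie in $\{0,\dots,6t-1\}$, and $6t\leq\lfloor L/2\rfloor$. If $p<q$ lie in different classes, then $b+g$ increases from $p$ to $q$, so $h'(p)<h'(q)$. Hence $h'$ is nondecreasing.

Finally, suppose $p<q$ and $h'(p)=h'(q)$. Then $p$ and $q$ are in the same class, and neither $p\prec q$ nor $p\prec'q$ holds. Thus $c(q)$ contains both a point greater than $p$ and a point that is not, so it is met by an axis-parallel line through $p$. In the same way, $c(p)$ is met by an axis-parallel line through $q$. By \eqref{eq:cross}, every point is comparable with at most $d$ others in its level of $h'$. This proves the claim.
\end{proof}

\section{Partitioning partial orders}\label{sec:posets}

We use the following result. It is stated in \cite{BFP} in terms of edge density; deleting vertices of more than twice the average degree gives the form below.

\begin{theorem}[Buci\'c, Fox, and Pham \cite{BFP}]\label{bfp}
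There is a constant $c_0\geq1$ such that, for every $a\geq3$, every perfect graph on $N$ vertices has a $1/a$-restricted set of size at least $N/(c_0a\log^2a)$.
\end{theorem}

Throughout this section, $a=10\ell$ and $\lambda=2c_0\log^2a$, where $\ell=O(k\log^2k)$ is a multiple of $3$ chosen so that $\ell\geq30k\lambda$. Call a set $S$ \emph{long} if it is $(|S|/a)$-dense. Long sets are good. We need three lemmas.

\begin{lemma}\label{asym}
Let $1\leq b\leq a$ be an integer. Every $N$-element poset contains a long set of size at least $N/(b\lambda)$, or a set $S$ of size at least $N/(a\lambda)$ that is $(|S|/b)$-sparse.
\end{lemma}

\begin{lemma}\label{posetstrip}
Every $D$-strip can be partitioned into three good sets and a set of size $O(k^2D)$.
\end{lemma}

\begin{lemma}\label{dilworth}
Let $D$ be even, and suppose $R$ contains no $D$-strip of size $\ell D$. Then $R$ can be partitioned into $O(\ell\lambda\log\ell)$ good sets and a set of size less than $a^2\lambda D$.
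\end{lemma}

\begin{proof}[Proof of Theorem~\ref{poset}(i)]
Let $D$ be the largest integer for which the poset $P$ contains an $(\ell,D)$-grid $G$. If there is no grid, put $D=0$ and let $G$ and the sets $X,A$ below be empty.

Suppose $D\geq1$. Split each of the $\ell$ chains of $G$ into a lower, a middle, and an upper third, each of depth $\ell/3$. Let $X$ be the union of the middle thirds, so $|X|=\ell^2D/3$. By Fact~\ref{meet}, a long set $S\subset G$ satisfies $|S|\leq2\ell(2D+2|S|/a)$, and hence $|S|\leq7\ell D<|X|/(k\lambda)$. So Lemma~\ref{asym} with $b=k$ gives an $(|A|/k)$-sparse set $A\subset X$ with $|A|\geq|X|/(a\lambda)\geq kD$.

Apply Theorem~\ref{structure} to $P\setminus G$ with $2D+2$ in place of $D$, followed by Lemmas~\ref{posetstrip} and~\ref{dilworth}. We obtain $O(\ell\lambda\log\ell)$ good sets and a remainder, to which we add $X\setminus A$. The remainder now has at most $k^{O(1)}(D+1)$ elements. By Lemma~\ref{asym} with $b=a$, every set has a good subset containing at least a $1/(a\lambda)$ fraction of it. So removing $O(a\lambda\log k)$ more good sets leaves at most $D$ elements. If $D=0$, we are done.

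Otherwise, place each remaining element $v$ as follows. If $v$ is greater than some element of $A$, then it is greater than the whole lower third of that element's chain, and we add it to this third. Failing that, if $v$ is smaller than some element of $A$, we add it to the corresponding upper third. In the remaining case we add $v$ to $A$. The lower and upper thirds stay $D$-dense and have at least $kD$ elements, so they are good. The set $A$ stays good, because its new elements are comparable only with each other and $D\leq|A|/k$. The total number of sets is $O(\ell\lambda\log\ell)=O(k\log^5k)$.
\end{proof}

We now prove the lemmas.

\begin{proof}[Proof of Lemma~\ref{asym}]
Take $r=\lfloor a/b\rfloor\geq a/(2b)$ mutually incomparable copies of the poset. Comparability graphs are perfect, so Theorem~\ref{bfp} gives a $1/a$-restricted set $T$ with $|T|\geq2rN/(a\lambda)\geq N/(b\lambda)$. If $T$ is long, it lies in one copy, since otherwise some element would be incomparable with at least half of $T$. If $T$ is $(|T|/a)$-sparse, let $S$ be its largest intersection with a copy. Then $|S|\geq|T|/r\geq N/(a\lambda)$ and $|T|/a\leq r|S|/a\leq|S|/b$.
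\end{proof}

\begin{proof}[Proof of Lemma~\ref{posetstrip}]
Let $S$ be the strip. We may assume $|S|\geq10^4k^2D$, so that $\Delta=|S|/(100k)$ is at least $100kD$. Let $X$ be the set of elements greater than more than $\Delta$ elements of $S$. Let $X'$ be the set of elements of $S\setminus X$ smaller than more than $\Delta$ elements of $S$, and let $Z$ be the rest of $S$.

Fix $q\in X$. There are at most $D|S|$ pairs $(z,p)\in S\times X$ with $z<p<q$, and each $p\in X$ below $q$ occurs in more than $\Delta$ of them. So at most $100kD$ elements of $X$ lie below $q$. Consequently every subset $W$ of $X$, and by symmetry of $X'$, has at most $100kD|W|$ comparable pairs. By Fact~\ref{markov}, it is now enough to find a good subset of $S$ containing $Z$.

Each element of $Z$ is comparable with at most $2\Delta$ elements of $S$. If $|Z|\geq|S|/3$, then $Z$ is good. Otherwise we may assume $|X|\geq|S|/3>|Z|$. On average, an element of $X$ is then comparable with at most $4\Delta$ elements of $X\cup Z$. So at least half of the elements of $X$ are comparable with at most $8\Delta$ of them. Together with $Z$, these form an $8\Delta$-sparse set of size at least $|S|/6$, which is good.
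\end{proof}

\begin{proof}[Proof of Lemma~\ref{dilworth}]
Suppose $W_1,\dots,W_r\subset R$ are disjoint and mutually incomparable, and $b_1,\dots,b_r$ are positive integers such that $W_i$ is $(|W_i|/b_i)$-sparse and $|W_i|\geq b_iD$. We claim that
\begin{equation}\label{eq:budget}
b_1+\dots+b_r<4\ell.
\end{equation}
By averaging, $W_i$ has a subset of size $m_i=b_iD/2$ with at most $m_i^2/(2b_i)=m_iD/4$ comparable pairs. In the union of these subsets, at least half of the elements are comparable with at most $D$ others. They form a $D$-strip of size at least $D\sum_ib_i/4$, which proves \eqref{eq:budget}. In particular, by Lemma~\ref{asym} with $b=a$, every $U\subset R$ with $|U|\geq a^2\lambda D$ contains a long set of size at least $|U|/(a\lambda)$.

Start with $U=R$. While $|U|\geq a^2\lambda D$, remove from $U$ a largest long subset $S$. Note that $|S|\geq aD$. Cut $S$ along a linear extension into three consecutive parts $S^-,S^0,S^+$, each of size at least $|S|/4$.

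Between removals, we apply the following rule for as long as possible. If an earlier set $S$ satisfies $|U|\leq|S|/a$, move every element of $U$ that is greater than some element of $S^0$ into $S^-$. Then move every element of $U$ that is smaller than some element of $S^0$ into $S^+$. At most $|S|/a$ elements are ever moved in this way for a given $S$. An element greater than $p\in S^0$ is greater than all original elements of $S^-$ that are comparable with $p$, and similarly for $S^+$. So the three parts remain $(2|S|/a)$-dense, and they are good.

It remains to count the sets $S$. Let $t_j$ be the number of them whose original size lies in $[2^j,2^{j+1})$, and let $X_j$ be the union of their middle parts. Consider $j$ with $t_j\geq1$. Then $|X_j|\geq t_j2^j/4$ and $2^{j+1}>aD$. Since we always chose a largest long set, $X_j$ has no long subset of size at least $2^{j+1}$.

If $t_j<8\lambda$, put $b_j=1$ and $W_j=X_j$. Otherwise put $b_j=\min\{a,\lfloor t_j/(8\lambda)\rfloor\}$. In this case $|X_j|/(b_j\lambda)\geq2^{j+1}$, so Lemma~\ref{asym} gives a set $W_j\subset X_j$ of size at least $|X_j|/(a\lambda)\geq b_j2^{j+1}/a$ that is $(|W_j|/b_j)$-sparse. In both cases $W_j$ is $(|W_j|/b_j)$-sparse and $|W_j|\geq b_jD$. By \eqref{eq:budget} we have $b_j<a$, and hence $t_j\leq16\lambda b_j$.

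When a set $T$ is chosen, $|U|\leq a\lambda|T|$. So the rule has already been applied to each earlier $S$ of original size at least $a^2\lambda|T|$, and $T$ is incomparable with $S^0$. Therefore $X_j$ and $X_{j'}$ are mutually incomparable whenever $|j-j'|\geq\mu:=\lceil\log_2(a^2\lambda)\rceil+1$. Applying \eqref{eq:budget} to each residue class of $j$ modulo $\mu$ gives $\sum_jt_j\leq64\lambda\ell\mu=O(\ell\lambda\log\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{poset}(ii)]
Let $g\geq2$ be an integer, and put $M=g^g$ and $k=4M/g$. For $1\leq i\leq M$, the $i$-th \emph{layer} consists of the $M$ functions from $\{i,\dots,i+g-1\}$ to $\{1,\dots,g\}$. For $x$ in layer $i$ and $y$ in layer $j$, declare $x<y$ if $i<j$ and $x,y$ agree on their common domain. This is a partial order on $M^2$ elements, because the common domain of layers $i$ and $j$ is contained in the domain of every layer between them.

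If $x<y$ and $j-i<g$, then $x$ and $y$ determine every function between them once its layer is given. So any $g$ consecutive layers form a $g$-strip. By Fact~\ref{meet}, an $(|S|/k)$-dense set $S$ satisfies
\[|S|\leq\frac Mg\Big(2g+\frac{2|S|}k\Big)=2M+\frac{|S|}2,\]
and hence $|S|\leq4M$.

Now let $S$ be $(|S|/k)$-sparse, and put $\sigma=|S|/M$. Restrict a uniformly random function on $\{1,\dots,M+g-1\}$ to the $M$ domains. This gives a random chain, which contains a given element with probability $1/M$, and a given comparable pair with probability at most $1/(Mg)$. If $\xi$ is the number of its elements in $S$, then
\[\sigma^2=(\mathbb E\xi)^2\leq\mathbb E\xi^2\leq\sigma+\frac{|S|^2}{k}\cdot\frac1{Mg}=\sigma+\frac{\sigma^2}4.\]
Hence $|S|\leq4M/3$. Every good set therefore contains at most a $4/M=16/(kg)$ fraction of the poset, and $g=\Theta(\log k/\log\log k)$.
\end{proof}

\section{Applications}\label{sec:applications}

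\subsection{Monotone biarc diagrams}

\begin{proof}[Proof of Theorem~\ref{biarc}]
Place the vertices at $1,\dots,n$, and regard each edge $e$ as an interval $[l(e),r(e)]$. Order the edges by increasing $l$, breaking ties by decreasing $r$. Order them a second time by decreasing $r$, breaking ties by increasing $l$. An edge precedes another in both orders exactly when it contains it. So nested pairs form a permutation graph, and Theorem~\ref{perm} with $k=\lceil2/\epsilon\rceil$ splits the edges into $O(\epsilon^{-1})$ good sets. Let $F$ be one of them, and put $d=|F|/k$.

If each edge of $F$ is nested with all but at most $d$ others, draw all edges as semicircles above the spine. Nested edges do not cross, so there are at most $d|F|/2$ crossing pairs.

Otherwise each edge of $F$ is nested with at most $d$ others. For $j=1,2,\dots$, let $f_j$ be an edge with the smallest right endpoint among those not yet assigned to a group, and put $b_j=r(f_j)-1/2$. Let the $j$-th group consist of all unassigned edges containing $b_j$. Give the edges $e$ of this group distinct points $z(e)$ within distance $1/4$ of $b_j$, so that $l(e)<l(e')$ implies $z(e)>z(e')$. Draw $e$ as an upper semicircle on $[l(e),z(e)]$ followed by a lower semicircle on $[z(e),r(e)]$.

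Two edges of one group that are not nested have nested upper arcs and nested lower arcs, so they do not cross. Now let $e$ and $e'$ lie in groups $i<j$. Their upper arcs are disjoint, since $l(e')\geq b_i+1/2$. If their lower arcs cross, then $r(e)\geq r(f_j)$. As $l(e)<b_i<l(f_j)$, this means that $e$ contains $f_j$. So for each $e'$ there are at most $d$ such edges $e$. Altogether there are at most $3d|F|/2\leq\epsilon|F|^2$ crossing pairs.

For tightness, recall that any drawing with $n$ vertices and $m\geq4n$ edges has $\Omega(m^3/n^2)$ crossing pairs of edges \cite{PT}. So each diagram has $O(n+\epsilon n^2)$ edges, and $K_n$ needs $\Omega(\epsilon^{-1})$ diagrams when $n\geq\epsilon^{-1}$.
\end{proof}

\subsection{Computing block-monotone subsequences}

The algorithm reduces arbitrary rectangles to rectangles anchored on the lines of a range tree, an idea used for $\epsilon$-nets by Aronov, Ezra, and Sharir \cite{AES}.

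\begin{proof}[Proof of Theorem~\ref{algo}]
By \cite[Theorem 1.1]{SZ}, there is a constant $C$ such that the point set contains a rising or falling chain of depth $k$ and block-size at least $n/(Ck^2)$. Put $r=\lfloor n/(8Ck^2)\rfloor$. If $r=0$, a monotone subsequence of length $k$ suffices, and it can be found in $O(n\log n)$ time \cite{Fre}. Otherwise we build a family of $r$-point sets such that every axis-parallel rectangle with at least $8r$ points contains a member of the family.

Split the points recursively into halves by vertical lines. For each half at each node, insert its points in order of increasing distance from that node's line. Keep the inserted points in buckets that are consecutive in the vertical order, starting with a single bucket. Whenever a bucket reaches $2r$ points, split it into its lower and upper $r$ points, and add both sets to the family. This takes $O(n\log^2n)$ time in total and produces $O(n\log n)$ sets.

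Given a rectangle with at least $8r$ points, consider the highest node whose line separates these points. At least $4r$ of them lie in one half. Just after the last of them is inserted, they form an interval in the vertical order of the inserted points. Buckets have fewer than $2r$ points, so this interval meets at least three buckets and contains one entirely. That bucket arose from a split, so it contains a member of the family.

Applying this to the bounding boxes of the $k$ blocks shows that some $k$ members of the family form a rising or falling chain. We find a longest rising chain by sweeping the bounding boxes of the members from left to right. At the left side of a box, we look up the longest chain whose last box ends further left and lower. At its right side, we store the resulting length at the height of its top side. With a search tree for prefix maxima, this takes $O(n\log^2n)$ time. Falling chains are handled symmetrically.
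\end{proof}

\section{Final remarks}\label{sec:remarks}

1. Theorem~\ref{poset} determines the number of parts needed for comparability graphs up to a power of $\log k$. What is the exact order? The posets in part (ii) change with $k$, and we do not know whether $O(k)$ parts suffice for posets of each fixed dimension.

\medskip
\noindent 2. Can every perfect graph be partitioned into $k\log^{O(1)}k$ sets that are $1/k$-restricted? Theorem~\ref{bfp} supplies one set of the right size, but our arguments for covering the last few vertices use transitivity.

\medskip
\noindent 3. Given $d$ sequences on a common index set, one may ask for parts that are block-monotone of depth $k$ in all of them, apart from a bounded number of deleted indices. Theorem~\ref{main} is the case $d=1$. Do $O_d(k^{2^d-1})$ parts always suffice?

\end{document}
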